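# Optimal number of measurements for dynamical systems with spatiotemporal periodicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the periodic terms acting on a system are weak, symmetry reduces its response to a few unknown coefficients, provided that the response has a Taylor expansion in the amplitudes. We remove both conditions for four classes of dynamics: linear quantum, nonlinear mean-field, dissipative, and stochastic. For all phases and all amplitudes up to $A$, the response is, within an error $\delta$, a combination of model-independent functions whose coefficients are measured values. We prove that the smallest number of measurements that suffices throughout a class is asymptotically $v(\kappa A)^d$. Symmetry fixes the exponent $d$, the constant $v$ is the volume of a symmetry-reduced phase space, and $\kappa$ is an explicit function of $\delta$. As an illustration, we treat the momentum of a Bose-Einstein condensate with finite-range interactions in a modulated biharmonic potential.

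---

A quantity measured in a system with several periodic terms is a function of their amplitudes and phases. Each value of this function costs an experiment or a simulation. One would therefore like to know how many values determine all the others, and to know it without solving the dynamics.

For weak driving, symmetry supplies an answer. Following work on rocking ratchets [1], Casado-Pascual, Cuesta, Quintero, and Alvarez-Nodarse [2] showed that a response that has a Taylor expansion must take the form

$$
\Upsilon=\sum_{\boldsymbol k\in\mathbb Z^N}\sum_{\boldsymbol p\in\mathbb N_0^N}b_{\boldsymbol k,\boldsymbol p}\,e^{i\boldsymbol k\cdot\boldsymbol\varphi}\prod_{j=1}^N\epsilon_j^{|k_j|+2p_j}, \tag{1}
$$

where $\epsilon_j$ and $\varphi_j$ are the amplitudes and phases. For small amplitudes, a few measurements then fix the relevant coefficients. This remains the description of the amplitude dependence in the later theory of multifrequency driving [3]. In quantum control, expectation values of finite-dimensional linear systems are known to be band-limited functions of the controls [4,5], which has led to Taylor error bounds and sinc-kernel models [5]. To our knowledge, the minimal number of measurements has not been determined in any of these settings.

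Here we determine it asymptotically, including the constant. We also prove the hypothesis behind Eq. (1) for the systems considered, and replace that equation with an expansion valid at large amplitudes. Our counting argument adapts Landau's sampling theory [6] and its reproducing-kernel versions [7]. The use of Fekete points with a localizing factor comes from Ref. [8]. Reduced phase-space volumes are familiar from equivariant Weyl laws [9], and logarithmic dependences on the accuracy from the approximation of analytic functions [10]. What we add is a sampling theorem adapted to time-shift symmetry, sharp model-independent bounds on the dynamics, and driven systems that attain them.

Let us fix $N$ distinct positive frequencies and consider the force

$$
f_a(t)=\sum_{j=1}^N(\alpha_j\cos\Omega_jt+\beta_j\sin\Omega_jt)=\sum_{j=1}^N\epsilon_j\cos(\Omega_jt+\varphi_j), \tag{2}
$$

with $a=(\alpha_1,\beta_1,\dots,\alpha_N,\beta_N)\in\mathbb R^{2N}$. A spatial periodicity will be treated in the example. We seek a real response $\Upsilon(a)$ on the range $\mathcal B_A=\{a:\epsilon_j\le A\text{ for all }j\}$.

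A time shift $t_0$ rotates each pair $(\alpha_j,\beta_j)$ through the angle $\Omega_jt_0$. If $\Upsilon$ is known to be shift invariant, let $G$ be the closure of this group of rotations. By Kronecker's theorem, $G$ is a torus whose dimension $r$ is the largest number of rationally independent frequencies. If no invariance is assumed, let $G$ be trivial and $r=0$. We put $d=2N-r$, write $dg$ for the normalized Haar measure, and use "invariant" to mean $G$-invariant.

Some information about the dynamics is indispensable. The final state of $N$ noiseless classical oscillators of frequencies $\Omega_j$ determines $a$, so any function of $a$ is the response of some system. We consider the four classes below, where $\operatorname{spr}X$ is the diameter of the spectrum of $X$, and $O$ is any observable with $\|O\|\le1$.

(i) *Linear quantum systems.* The density operator obeys

$$
i\hbar\dot\varrho=\big[H_0(t)+f_a(t)X(t)+W_t[\varrho],\,\varrho\big] \tag{3}
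$$

with $W_t=0$. The coupling is piecewise continuous, satisfies $\operatorname{spr}X(t)\le\Delta$ for $0\le t\le\tau$, and vanishes afterwards. The response is $\operatorname{tr}O\varrho$ at a fixed final time. The Hilbert space and the initial state are arbitrary, and $H_0(t)$ need only generate a strongly continuous unitary propagator. An environment may thus be included.

(ii) *Nonlinear mean-field systems.* Now $W_t$ is a bounded linear map, piecewise continuous in $t$, from self-adjoint trace-class operators to bounded self-adjoint operators. We require $\operatorname{spr}W_t[\sigma]\le\hbar w(t)\|\sigma\|_1$ and $\int w\,dt\le\Gamma$, for a given $\Gamma>0$. The response may be averaged over system parameters that vary from run to run.

(iii) *Dissipative steady states.* The force acts permanently, $H_0$ and $X$ are constant, $\operatorname{spr}X\le\Delta$, and the system relaxes towards a state $\varrho_0$:

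$$
\dot\varrho=-\frac i\hbar[H_0+f_a(t)X,\varrho]-\gamma(\varrho-\varrho_0). \tag{4}
$$

The response is the long-time average of $\operatorname{tr}O\varrho$. It is shift invariant, so here $G$ is always the torus.

(iv) *Stochastic systems.* The response is the mean of a quantity $\Phi$, with $|\Phi|\le1$, that depends on $a$ only through the history of $f_a(t)+\sqrt{2D}\,\xi(t)$ on $[0,\tau]$. Here $\xi$ is unit Gaussian white noise. This includes additively forced Langevin equations, however nonlinear.

To each class we assign a norm $h$ on $\mathbb R^{2N}$, a number $s_*$, and a function $\kappa$ of the accuracy $\delta$. The overline denotes a time average.

| Class | $h(b)$ | $s_*$ | $\kappa$ |
|---|---|---|---|
| (i) | $(\Delta/\hbar)\int_0^\tau\lvert f_b\rvert\,dt$ | $\infty$ | $1$ |
| (ii) | $(\Delta/\hbar)\int_0^\tau\lvert f_b\rvert\,dt$ | $\ln\coth(\Gamma/2)$ | $\ln(1/\delta)/s_*$ |
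| (iii) | $(\Delta/\hbar\gamma)\,\overline{\lvert f_b\rvert}$ | $1$ | $\ln(1/\delta)$ |
| (iv) | $\big[(2D)^{-1}\int_0^\tau f_b^2\,dt\big]^{1/2}$ | $\infty$ | $\sqrt{2\ln(1/\delta)}$ |

The norm defines two centrally symmetric convex bodies,

$$
Z_0=\{z:z\cdot b\le h(b)\text{ for all }b\},\qquad Z=\bigcap_{g\in G}gZ_0. \tag{5}
$$

Let $n(A,\delta)$ be the least number of exact values of $\Upsilon$ from which a deterministic procedure recovers every invariant response of the class, with error at most $\delta$ throughout $\mathcal B_A$. The measurement points may lie anywhere and be chosen adaptively, and the reconstruction may be nonlinear. Our main result is that, in all four classes, as $A\to\infty$ and $\delta\to0$ with $\ln(1/\delta)=O(\ln A)$,

$$
\boxed{\,n(A,\delta)=[1+o(1)]\,v\,(\kappa A)^d,\qquad
v=\frac1{(2\pi)^d}\int_{\mathcal B_1}\frac{\operatorname{vol}_d(Z\cap\mathcal N_a)}{\operatorname{vol}_r(Ga)}\,da.\,} \tag{6}
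$$

Here $\mathcal N_a$ is the linear space normal to the orbit $Ga$ at $a$, and $\operatorname{vol}_0=1$.

In the proof, $\nu>0$ is a small number that is sent to zero at the end, and $\kappa_\pm=(1\pm\nu)^2\kappa$. The positive constants $c$ and $C$ may depend on $\nu$, the frequencies, and the class parameters, but not on $A$, $\delta$, or the particular system. A function of $a$ is *band-limited* to a set if its Fourier transform is supported there.

We begin by continuing the response to complex amplitudes. We claim that $\Upsilon$ is holomorphic for $h(\operatorname{Im}a)<s_*$, and that

$$
|\Upsilon(a+ib)|\le M(s)\qquad\text{if }h(b)\le s<s_*, \tag{7}
$$

where $M(s)$ depends neither on the system nor on the real part $a$.

Consider first classes (i) and (ii), and extend $W_t$ complex-linearly. In the interaction picture of $H_0$, Eq. (3) is an ordinary differential equation for a trace-class operator, with a right-hand side polynomial in $a$ and $\varrho$. Its solution is holomorphic in $a$ as long as it stays bounded. At the point $a+ib$, split the state and the Hamiltonian into self-adjoint parts as $\varrho_R+i\varrho_I$ and $H_R+iH_I$. Then $H_I=f_bX+W_t[\varrho_I]$, and

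$$
\hbar\dot\varrho_R=-i[H_R,\varrho_R]+i[H_I,\varrho_I],\qquad
\hbar\dot\varrho_I=-i[H_R,\varrho_I]-i[H_I,\varrho_R]. \tag{8}
$$

The terms containing $H_R$ preserve trace norms. Subtracting a multiple of the identity from $H_I$ shows that $\|[H_I,\sigma]\|_1\le\operatorname{spr}H_I\,\|\sigma\|_1$. With $\Lambda(t)=\hbar^{-1}\int_0^t\operatorname{spr}H_I\,dt'$, we therefore have

$$
\|\varrho_R\|_1\le1+\int\|\varrho_I\|_1\,d\Lambda,\qquad \|\varrho_I\|_1\le\int\|\varrho_R\|_1\,d\Lambda .
$$

Iteration gives $\|\varrho_R\|_1\le\cosh\Lambda$ and $\|\varrho_I\|_1\le\sinh\Lambda$. Hence $\dot\Lambda\le\dot h_t+w\sinh\Lambda$, where $h_t$ is the integral defining $h(b)$, stopped at time $t$. The function $y=\exp(-\int_0^tw)\tanh(\Lambda/2)$ then satisfies $\dot y\le\dot h_t(1-y^2)/2$, so that

$$
\tanh(\Lambda/2)\le e^{\Gamma}\tanh[h(b)/2]. \tag{9}
$$

The right-hand side is below 1 precisely when $h(b)<\ln\coth(\Gamma/2)$. Since $|\Upsilon|\le e^\Lambda$, Eq. (7) follows, and it survives averaging over runs. In class (i) we may set $\Gamma=0$, which gives $M(s)=e^s$.

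In class (iii), the long-time solution is a mixture of unitary evolutions started from $\varrho_0$ a time $\tau$ earlier, with weight $\gamma e^{-\gamma\tau}$. Time averages of continuous functions on $G$ equal their Haar averages. Thus

$$
\Upsilon(a)=\int_Gdg\int_0^\infty d\tau\,\gamma e^{-\gamma\tau}\,\Upsilon_\tau(ga), \tag{10}
$$

where $\Upsilon_\tau$ is a class (i) response of duration $\tau$. The class (i) norm divided by $\gamma\tau$ tends to the invariant norm $h$ of class (iii), and pointwise convergence of norms is uniform on the unit sphere. For $h(b)\le s<1$, the integrand is therefore bounded by $\gamma\exp\{-\gamma\tau[1-s-o(1)]\}$, which proves Eq. (7).

In class (iv), write $h(b)^2=b\cdot Qb$ and define the Gaussian vector $Y$ by $b\cdot Y=(2D)^{-1/2}\int_0^\tau f_b\,\xi\,dt$. The Cameron-Martin formula [11] expresses the response as an average in the undriven system,

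$$
\Upsilon(a)=\big\langle\Phi\,\exp(a\cdot Y-a\cdot Qa/2)\big\rangle . \tag{11}
$$

Replacing $a$ with $a+ib$ multiplies the modulus of the exponential by $e^{h(b)^2/2}$. Hence Eq. (7) holds with $M(s)=e^{s^2/2}$.

This already justifies Eq. (1). Cauchy's inequality for $\zeta\mapsto\Upsilon(\zeta a)$ bounds the sum of its terms of total degree $m$ by $M(s)[h(a)/s]^m$. Ordered by degree, the series thus converges for $h(a)<s_*$, with a geometric bound on the remainder.

Our next step is to show that $\Upsilon$ is almost band-limited. Take a smooth, even, invariant function $0\le\mu(z)\le1$ that equals 1 on $(1+\nu/2)Z$ and vanishes outside $(1+\nu)Z$. Let $\widetilde\Upsilon$ be obtained by multiplying the Fourier transform of $\Upsilon$ by $\mu(z/\kappa_+)$. Then, for $\kappa_+s\ge1$,

$$
\sup|\Upsilon-\widetilde\Upsilon|\le CM(s)\,e^{-\kappa_+s}. \tag{12}
$$

Indeed, every boundary point $z$ of $(1+\nu/2)Z$ lies outside some $gZ_0$, so $z\cdot b>1$ for some $b$ with $h(g^{-1}b)=1$. By compactness, a smooth partition of unity in the direction of $z$ splits $1-\mu$ into finitely many pieces $\mu_l$, each with such a vector $b_l$, and with $z\cdot b_l-1\ge c(1+|z|)$ on the support of $\mu_l$. Invariance and Eq. (7) give $|\Upsilon(a-isb_l)|\le M(s)$. The part of $\Upsilon$ selected by $\mu_l(z/\kappa_+)$ is obtained from this shifted function with the Fourier multiplier $\mu_l(z/\kappa_+)e^{-sz\cdot b_l}$. After rescaling $z$ by $\kappa_+$, every Schwartz seminorm of the multiplier is $O(e^{-\kappa_+s})$. So is the $L^1$ norm of its convolution kernel, which is scale invariant. This proves Eq. (12).

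We choose $s=\nu^{-1}\ln(1/\delta)$ in class (i), $s=s_*/(1+\nu)$ in classes (ii) and (iii), and $s=\kappa_+$ in class (iv). In every case, $\Upsilon$ is then within $O(\delta^{1+\nu})$ of a bounded invariant function band-limited to $(1+\nu)^3\kappa Z$.

Let us now count the degrees of freedom of such functions. Denote by $\mathcal H$ the Hilbert space of real, invariant, square-integrable functions band-limited to $Z$. Its reproducing kernel has the diagonal

$$
K(a)=\int_Z\frac{dz}{(2\pi)^{2N}}\left|\int_Ge^{iz\cdot ga}\,dg\right|^2. \tag{13}
$$

Recall that $K(a)$ is the maximum of $u(a)^2$ over unit vectors $u\in\mathcal H$, and also the sum of the squares of any orthonormal basis.

Replacing the indicator of $Z$ with $\mu$ gives the upper bound $K_\mu(a)=\int_G\check\mu(a-ga)\,dg$, where the inverse Fourier transform $\check\mu$ decays rapidly. Let $J$ label $r$ rationally independent frequencies. Their rotation angles $\theta_j$ are independent and uniform under $dg$, and the $j$th pair in $a-ga$ has length $2\epsilon_j|\sin(\theta_j/2)|$. Consequently,

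$$
K(a)\le C\prod_{j\in J}\int_0^{2\pi}\frac{d\theta_j}{(1+2\epsilon_j|\sin(\theta_j/2)|)^2}\le C\prod_{j\in J}\epsilon_j^{-1}. \tag{14}
$$

If no $\epsilon_j$ vanishes, $A^rK_\mu(Aa)$ is the surface integral of $\check\mu(Aa-y)$ over the orbit of $Aa$, divided by $\operatorname{vol}_r(Ga)$. As $A\to\infty$, this orbit flattens. By the rapid decay of $\check\mu$, the integral tends to that of $\check\mu$ over the tangent space, which equals $(2\pi)^{-d}\int_{\mathcal N_a}\mu$. The cutoff $\mu((1+\nu)z)$ gives a corresponding lower bound on $K$. As $\nu$ is arbitrary, $A^rK(Aa)$ tends to $(2\pi)^{-d}\operatorname{vol}_d(Z\cap\mathcal N_a)/\operatorname{vol}_r(Ga)$. The bound (14) is integrable on $\mathcal B_1$, so dominated convergence yields

$$
\int_{\mathcal B_A}K(a)\,da=[1+o(1)]\,vA^d. \tag{15}
$$

We can now choose the measurement points. Let $\mathcal H'$ be defined like $\mathcal H$, but with $(1+\nu)Z$. Let $\mathcal T$ be the operator on $\mathcal H'$ whose quadratic form is the integral of $u^2$ over $\mathcal B_{(1+\nu)A}$. Then $0\le\mathcal T\le1$, and Eq. (15) gives $\operatorname{tr}\mathcal T\sim(1+\nu)^{2d}vA^d$. The eigenfunctions $u_1,\dots,u_n$ with eigenvalues at least $1-\nu$ span a space $E$ of dimension

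$$
n\le\operatorname{tr}\mathcal T/(1-\nu)\le[1+O(\nu)]\,vA^d.
$$

These functions are continuous and vanish at infinity, so there are points $a_1,\dots,a_n$ that maximize $|\det u_k(a_i)|$. By Cramer's rule, the functions $\ell_i\in E$ with $\ell_i(a_k)=\delta_{ik}$ satisfy $|\ell_i|\le1$ everywhere. Being band-limited, they also satisfy $|\nabla\ell_i|\le C$. Since $\ell_i$ equals 1 on $Ga_i$ and vanishes on the other orbits $Ga_k$, these orbits are at least a distance $c$ apart.

To localize the interpolation, take a radial Schwartz probability density band-limited to $\nu Z$. Convolve it with the indicator of the unit neighborhood of $Ga$, and divide by the value of the result at $a$. This value is at least the mass of the density in the unit ball. We obtain an invariant function $\chi_a\ge0$, band-limited to $\nu Z$, with $\chi_a(a)=1$. It decays faster than any power of the distance to $Ga$, uniformly in $a$.

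Let $F$ be real, invariant, bounded by 1, and band-limited to $Z$, and let $a\in\mathcal B_A$. Then $u=F\chi_a$ belongs to $\mathcal H'$. Its component $u^\perp$ orthogonal to $E$ obeys

$$
\nu\|u^\perp\|_2^2\le\langle u,(1-\mathcal T)u\rangle=\int_{y\notin\mathcal B_{(1+\nu)A}}u(y)^2\,dy=O(A^{-\infty}),
$$

where $O(A^{-\infty})$ means smaller than every inverse power of $A$, uniformly in $F$ and $a$. Band limitation gives $\sup|u^\perp|\le C\|u^\perp\|_2$. Interpolating $u-u^\perp$ exactly and evaluating at $a$, we find

$$
F(a)=\sum_{i=1}^nF(a_i)L_i(a)+O(A^{-\infty}),\qquad L_i(a)=\chi_a(a_i)\,\ell_i(a). \tag{16}
$$

On each orbit $Ga_i$, select a point nearest to $a$. These points are $c$-separated, so the decay of $\chi_a$ gives $\sum_i|L_i(a)|\le C$. Terms with $a_i\notin\mathcal B_{(1+\nu)A}$ contribute $O(A^{-\infty})$ and can be dropped.

We apply Eq. (16) to $\widetilde\Upsilon$ after rescaling amplitudes by $(1+\nu)^3\kappa$. Since $\delta$ is at least an inverse power of $A$, the outcome is

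$$
\Upsilon(a)=\sum_{i=1}^n\Upsilon(a_i)L_i(a)+o(\delta)\quad\text{on }\mathcal B_A,\qquad n\le[1+O(\nu)]\,v(\kappa A)^d. \tag{17}
$$

This proves the upper bound in Eq. (6), and it replaces Eq. (1) at large amplitudes. The points $a_i$ and the functions $L_i$ are the same for all systems in the class. Errors in the data are amplified by a factor independent of $A$ and $\delta$.

It remains to show that no procedure does better. We first construct a function that escapes any given $n\le(1-\nu)vA^d$ measurement points. Let $K_0\le K$ be the diagonal kernel of the subspace of $\mathcal H$ that vanishes at those points. Its codimension is at most $n$, so $\int(K-K_0)\,da\le n$. By Eqs. (14) and (15), the integral of $K$ over $\{cA\le\epsilon_j\le A\text{ for all }j\}$ exceeds $(1-\nu/2)vA^d$ if $c$ is small and $A$ is large. Hence $K_0(a_*)\ge cA^{-r}$ at some point $a_*$ of that set. Take a unit vector $u$ in the subspace with $u(a_*)^2=K_0(a_*)$, and put

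$$
F(a)=c\,A^{r/2}u(a)\prod_{j\in J}\sin^2(\epsilon_j/A). \tag{18}
$$

For a suitable prefactor, Eq. (14) gives $|F|\le1$ everywhere, while $|F(a_*)|$ is bounded below independently of $A$. Each sine factor is a bounded entire function of $(\alpha_j,\beta_j)$ of exponential type $2/A$. By the Paley-Wiener-Schwartz theorem, $F$ is therefore band-limited to $(1+\nu)Z$ for large $A$.

Now rescale amplitudes by $(1-\nu)^3\kappa$. For any $n\le(1-\nu)^{3d+1}v(\kappa A)^d$ points, we obtain an invariant $F$, band-limited to $\kappa_-Z$, that vanishes at all of them and satisfies $|F|\le1$ and $\sup_{\mathcal B_A}|F|\ge c$. We will show that $\pm\omega F$ are responses in the class for some $\omega\gg\delta$. This suffices. Take the points that a procedure selects when all its readings are zero. It cannot distinguish $\omega F$ from $-\omega F$, so its error on one of them is at least $c\omega>\delta$.

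For class (i), consider the vectors $z$ defined by

$$
z\cdot b=\frac\Delta\hbar\int_0^\tau S(t)f_b(t)\,dt, \tag{19}
$$

where $S$ is a step function with $|S|\le1$. They form a convex set with support function $h$, as the choice $S=\operatorname{sgn}f_b$ shows. They therefore fill the interior of $Z_0$. Choose a symmetric convex polytope $\Pi$ in that interior, with $(1-\nu)Z_0$ in the interior of $\Pi$. Linear interpolation over a triangulation gives solutions $S_z$ of Eq. (19) that are continuous in $z\in\Pi$.

Our system, which we call the probe, has Hilbert space $L^2(\Pi/2)$, $H_0=0$, and $X(t)$ equal to multiplication by $(\Delta/2)S_{2x}(t)$. The force multiplies its wave function $\psi(x)$ by $e^{-ia\cdot x}$. Choose $\psi$ smooth, even, supported in $\Pi/2$, and positive in its interior. Let $p(y)$ be the initial probability density of the conjugate variable $y=i\nabla_x$. The observable $\mathcal O(y)$, compressed to $L^2(\Pi/2)$, gives

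$$
\Upsilon(a)=\int\mathcal O(y)\,p(y-a)\,dy. \tag{20}
$$

The Fourier transform $\hat p(z)=\int\psi(x)\psi(x-z)\,dx$ is smooth and positive in the interior of $\Pi$. We can thus solve $\mathcal O*p=F$ using a smooth, even, compactly supported multiplier equal to $1/\hat p$ near $(1-\nu)Z_0$. This gives $|\mathcal O|\le C$, and hence $\omega=1/C$. The constant is unchanged if the whole construction is dilated.

For class (iii), take a probe of duration $\tau$, with $\gamma\tau=(1-\nu)\kappa$. Its convex body divided by $\gamma\tau$ tends to $Z$, and $\kappa_-Z=(1-\nu)\gamma\tau Z$. A dilation of one fixed polytope therefore realizes $cF$, with $c$ independent of $\tau$ for large $\tau$.

To remove the explicit time dependence of this probe, add a clock coordinate $q$ with $H_0=-i\hbar\partial_q$. Replace $X(t)$ with $X(q)$, set to zero outside $[0,\tau]$. In $\varrho_0$, let the clock be supported in $[-1/\gamma,0]$, and multiply the observable by the indicator of $q>\tau$. A clock starting at $q_0$ contributes nothing until it has run for a time $\tau-q_0$. Afterwards it contributes the response to a time-shifted force, which is $cF(a)$ by invariance. In Eq. (10), these contributions have weight $e^{-\gamma(\tau-q_0)}\ge e^{-\gamma\tau-1}$, independent of $a$. Thus $\omega\ge c\,\delta^{1-\nu}$.

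For class (iv), drive $N$ undamped oscillators of frequencies $\Omega_j$, initially at rest. Their final state determines the integrals of the noisy force against all $f_b$. It thus determines $y=a+Q^{-1}Y$, a Gaussian vector of mean $a$ and covariance $Q^{-1}$. Define

$$
\mathcal O(y)=\big\langle F(y+iQ^{-1/2}\zeta)\big\rangle,
$$

where $\zeta$ is a standard Gaussian vector in $\mathbb R^{2N}$. This real function has Fourier transform $e^{z\cdot Q^{-1}z/2}\hat F(z)$, so the mean of $\mathcal O(y)$ is exactly $F(a)$. A function bounded by 1 and band-limited to $\kappa_-Z_0$ obeys the Phragmén-Lindelöf bound $|F(y+ib)|\le e^{\kappa_-h(b)}$ [12]. Therefore $|\mathcal O|\le\langle e^{\kappa_-|\zeta|}\rangle\le Ce^{(1+\nu)\kappa_-^2/2}$, and again $\omega\ge c\,\delta^{1-\nu}$.

For class (ii), we use the ability of nonlinear two-level dynamics to separate nearby states exponentially [13]. Prepare a two-level system on the equator of the Bloch sphere, at azimuth $\vartheta$. The coupling $(\Delta/2)S(t)\sigma_3$ turns it to $\theta_0=\vartheta+z\cdot a$, with $z$ given by Eq. (19). After the force has acted, apply the mean-field form of the two-axis countertwisting interaction [14],

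$$
W_t[\varrho]=\tfrac12\hbar w(t)\,[\sigma_3\operatorname{tr}(\sigma_2\varrho)+\sigma_2\operatorname{tr}(\sigma_3\varrho)],\qquad\int w\,dt=\Gamma,
$$

where the $\sigma_k$ are Pauli matrices. This interaction satisfies the bound defining class (ii). It preserves the equator, on which $\dot\theta=w\sin\theta$. The final azimuth thus obeys $\tan(\theta/2)=e^\Gamma\tan(\theta_0/2)$. Using $\tanh(\Gamma/2)=e^{-s_*}$, this reads

$$
e^{i\theta}=\frac{e^{i\theta_0}-e^{-s_*}}{1-e^{-s_*}e^{i\theta_0}}=-e^{-s_*}+2\sinh s_*\sum_{m\ge1}e^{-ms_*}e^{im\theta_0}. \tag{21}
$$

For $\vartheta=0$, the response $\sin\theta$ has poles at $z\cdot a=\pm is_*$, and $z\cdot a$ can be made arbitrarily close to $h(a)$. So, when no invariance is assumed, the radius $s_*$ of the convergence domain found for Eq. (1) cannot be increased.

Now let $m=\lceil(1-\nu)\kappa\rceil+1$. A partition of unity in Fourier space, made of translates of one small bump, gives

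$$
F(a)=\sum_le^{imz_l\cdot a}F_l(a).
$$

There are $O(m^{2N})$ terms. Each $z_l$ is interior to $(1-\nu)Z_0$, and each $F_l$ is bounded by $C$ and band-limited to $(\nu/2)Z_0$. A probe with its coupling reduced by the factor $\nu$ represents $F_l$ through Eq. (20), with a complex function $|\mathcal O_l|\le C$. Combine it with the two-level system for $z=z_l$, for which $|S|\le1-\nu$ suffices. The total coupling has $\operatorname{spr}X\le\Delta$, and the state remains a product.

In each run, draw $l$ and $\vartheta$ uniformly and measure the self-adjoint part of $C^{-1}e^{-im\vartheta}(\sigma_1+i\sigma_2)\otimes\mathcal O_l(y)$. The average over $\vartheta$ selects the $m$th term of Eq. (21). The response is then exactly $\omega F$, with

$$
\omega\ge c\,m^{-2N}e^{-ms_*}\ge c\,\kappa^{-2N}\delta^{1-\nu}\gg\delta .
$$

Letting $\nu\to0$ completes the proof of Eq. (6).

The argument yields two further facts. First, derivatives are also continuous linear functionals on $\mathcal H$, so the lower bound still holds if some of the real data are Taylor coefficients rather than values. Second, class (i) has an abrupt threshold. With any fixed fraction more than $vA^d$ measurements, the error decays faster than every power of $A$. With any fixed fraction fewer, the worst-case error stays above a positive constant.

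Let us evaluate Eq. (6) for shift-invariant responses. For incommensurable frequencies, $G$ rotates all the pairs independently. Then $d=N$ and $v=(2\pi)^{-N}\operatorname{vol}_N(Z\cap\{\beta_1=\dots=\beta_N=0\})$.

For pairwise commensurable frequencies, $\Omega_j=q_j\Omega$, where the integers $q_j$ have no common divisor. Then $d=2N-1$, and an orbit has length $2\pi(\sum_jq_j^2\epsilon_j^2)^{1/2}$. Take, for instance, a noisy system driven by a biharmonic force during a whole number of periods. Here $Z$ is a ball of radius $R=(\tau/4D)^{1/2}$, so

$$
v=\frac{R^3}{3\pi}\int_0^1\!\!\int_0^1\frac{\epsilon_1\epsilon_2\,d\epsilon_1d\epsilon_2}{(q_1^2\epsilon_1^2+q_2^2\epsilon_2^2)^{1/2}} .
$$

Carrying out the integration, we obtain

$$
n(A,\delta)\sim\frac{(q_1^2+q_2^2)^{3/2}-q_1^3-q_2^3}{9\pi q_1^2q_2^2}\left[\frac{\tau A^2\ln(1/\delta)}{2D}\right]^{3/2}. \tag{22}
$$

For the usual ratchet force, with $(q_1,q_2)=(1,2)$, the prefactor is $(5\sqrt5-9)/(36\pi)$.

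As an application to a spatial periodicity, consider the condensate studied in Ref. [2]. It lives on a ring of length $\lambda$, starts from $\Psi=\sqrt{2/\lambda}\cos(2\pi x/\lambda)$, and moves in the potential

$$
U(x,t)=U_0[1+\cos(2\pi t/T)]\,[\cos(2\pi x/\lambda)+\eta\cos(4\pi x/\lambda+\phi)],
$$

with $U_0>0$. We give the interaction a finite range, writing the Gross-Pitaevskii nonlinearity as $(V*|\Psi|^2)\Psi$ with a smooth, even kernel $V$. The mean-field bound of class (ii) then holds with $\Gamma=T(\max V-\min V)/\hbar$. We seek the dimensionless momentum $P=\lambda\langle-i\partial_x\rangle$ at time $T$ as a function of $a=(\alpha,\beta)=(\eta\cos\phi,-\eta\sin\phi)$.

The derivation of Eq. (9) requires only that the driving term be linear in $a$, and that its spectral diameter at $b$ have time integral at most $\hbar h(b)$. Placing the first harmonic in $H_0$, we have $h(b)=2U_0T|b|/\hbar$. An even interaction exerts no net force, so Ehrenfest's theorem gives

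$$
P=-\frac\lambda\hbar\int_0^T\langle\partial_xU\rangle\,dt .
$$

Since $\partial_xU$ is a bounded operator affine in $a$, it follows that $|P(a+ib)|\le C(1+|a|+|b|)M(s)$. In particular, the expansion in powers of $\eta$ converges for $\eta<\hbar s_*/(2U_0T)$.

To reach larger amplitudes, apply Eq. (17) to $A^{-1}e^{-a\cdot a/A^2}P(a)$, with accuracy $\delta/(eA)$. This function obeys Eq. (7), up to a constant factor, for the values $s=O(\ln A)$ used in the proof. The body $Z$ is a disk of radius $2U_0T/\hbar$, which gives $v=(U_0T/\hbar)^2$.

Spatial reflection makes $P$ odd in $\beta$, and this halves the count. The derivation of Eq. (16) applies to odd functions, with reflected pairs of points as orbits and even functions $\chi_a$. The diagonal kernel becomes $[\check1_Z(0,0)-\check1_Z(0,2\beta)]/2$, whose second term tends to zero as $|\beta|\to\infty$. Consequently, for fixed $\delta$ and $A\to\infty$,

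$$
n=\frac{1+o(1)}2\left(\frac{U_0TA}{\hbar}\right)^2\left[\frac{\ln(A/\delta)}{\ln\coth(\Gamma/2)}\right]^2 \tag{23}
$$

measurements suffice to determine $P$ within $\delta$ for every phase and every $\eta\le A$. For the ideal gas, the last factor is replaced by 1. For a strictly zero-range interaction $\Gamma$ is infinite, and our result does not cover that limit.

To conclude, we have extended the symmetry approach to periodically driven systems beyond the perturbative regime. In four broad classes of dynamics, analyticity follows from the equations of motion, and Eq. (17) gives the response over a large range of amplitudes in terms of model-independent functions. The number of coefficients to be measured is given by Eq. (6). Particular systems may need fewer, but no procedure valid throughout a class can improve the exponent, the dependence on the accuracy, or the constant.

---

[1] N. R. Quintero, J. A. Cuesta, and R. Alvarez-Nodarse, Phys. Rev. E **81**, 030102(R) (2010); J. A. Cuesta, N. R. Quintero, and R. Alvarez-Nodarse, Phys. Rev. X **3**, 041014 (2013).

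[2] J. Casado-Pascual, J. A. Cuesta, N. R. Quintero, and R. Alvarez-Nodarse, Phys. Rev. E **91**, 022905 (2015), arXiv:1502.04379.

[3] M. L. Olivera-Atencio, L. Lamata, S. Kohler, and J. Casado-Pascual, arXiv:2201.08665.

[4] D. O. Theis, arXiv:2207.01587.

[5] M. Calzavara, T. Calarco, and F. Motzoi, arXiv:2509.25930.

[6] H. J. Landau, Acta Math. **117**, 37 (1967). For the radial case, see L. D. Abreu and A. S. Bandeira, J. Funct. Anal. **262**, 1845 (2012). For sampling near the critical density without symmetry, see E. Agora, J. Antezana, and C. Cabrelli, arXiv:1404.2317.

[7] S. Nitzan and A. Olevskii, C. R. Math. **350**, 509 (2012); H. Führ, K. Gröchenig, A. Haimi, A. Klotz, and J. L. Romero, arXiv:1607.07803.

[8] J. Marzo and J. Ortega-Cerdà, arXiv:0808.1202; N. Lev and J. Ortega-Cerdà, arXiv:1210.8059; K. Gröchenig, A. Haimi, J. Ortega-Cerdà, and J. L. Romero, arXiv:1808.02703.

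[9] H. Donnelly, Math. Ann. **237**, 23 (1978); J. Brüning and E. Heintze, Invent. Math. **50**, 169 (1979).

[10] A. N. Kolmogorov and V. M. Tikhomirov, Usp. Mat. Nauk **14**(2), 3 (1959); K. Yu. Osipenko, Russian Acad. Sci. Izv. Math. **45**, 55 (1995).

[11] R. H. Cameron and W. T. Martin, Ann. Math. **45**, 386 (1944).

[12] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954), Chap. 6.

[13] D. S. Abrams and S. Lloyd, Phys. Rev. Lett. **81**, 3992 (1998); A. M. Childs and J. Young, Phys. Rev. A **93**, 022314 (2016).

[14] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
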